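# A direct proof of Ioana's hyperfinite-or-rigid dichotomy for SL₂(ℤ) acting on 𝕋²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana proved that every ergodic subrelation of the orbit relation of $\mathrm{SL}_2(\mathbb Z)\curvearrowright\mathbb T^2$ is hyperfinite or rigid in the sense of Popa. We give a short, elementary proof. A non-hyperfinite relation satisfies an isoperimetric inequality, and one explicit map turns this inequality into a bound on the distance from a bimodule vector to the central vectors.

## 1. Introduction

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$. Identify $\mathbb T^2$ with the square $X=[0,1)^2\subset\mathbb R^2$, equipped with Lebesgue measure $\mu$, and write $\gamma\cdot x=\gamma x \bmod \mathbb Z^2$. This action is essentially free. Let $\mathcal S$ be its orbit equivalence relation, and let $\Delta\subset X^2$ be the diagonal.

Let $\mathcal R\subset\mathcal S$ be a Borel subequivalence relation. Its full group $[\mathcal R]$ consists of the Borel bijections of $X$ whose graph lies in $\mathcal R$. Its von Neumann algebra $(N,\tau)$ contains $A=L^\infty(X,\mu)$ and unitaries $u_\theta$, for $\theta\in[\mathcal R]$, with $u_\theta1_Bu_\theta^*=1_{\theta B}$ and $\tau(1_B)=\mu(B)$.

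The relation $\mathcal R$ is *hyperfinite* if, on a conull set, it is an increasing union of Borel equivalence relations with finite classes. It is *rigid* [Po] if for every $\varepsilon>0$ there are a finite set $\Omega\subset N$ and $\delta>0$ with the following property. Whenever a unit vector $\xi$ in a Hilbert $N$-bimodule satisfies
$$
\|\langle\,\cdot\,\xi,\xi\rangle-\tau\|\le\delta,\qquad \|\langle\xi\,\cdot\,,\xi\rangle-\tau\|\le\delta,\qquad \|a\xi-\xi a\|\le\delta\quad(a\in\Omega),\tag{1}
$$
it lies within $\varepsilon$ of an *$A$-central* vector $\eta$, meaning that $a\eta=\eta a$ for all $a\in A$. This includes the case of exactly tracial $\xi$, which is the definition used in [Io].

**Theorem** (Ioana [Io, Theorem 0.1]). *Every ergodic subequivalence relation $\mathcal R\subset\mathcal S$ is hyperfinite or rigid.*

### Previous results

For relations induced by non-amenable subgroups of $\Gamma$, rigidity follows from work of Burger [Bu] and Popa [Po]. Gaboriau and Popa [GP] asked about general subrelations. Ioana's solution assumes that $\mathcal R$ is not rigid and then takes the following steps.

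1. Using a theorem of Peterson and Popa [PP], construct almost invariant measures on $X^2\setminus\Delta$.
2. Push them to $X\times\mathrm P^1(\mathbb R)$ by a map that is equivariant near $\Delta$.
3. Take a weak limit, prove its invariance using Lusin's theorem, and disintegrate it.
4. Apply the topological amenability of $\Gamma\curvearrowright \mathrm P^1(\mathbb R)$.
5. Pass from $\mathcal S$ to $\mathcal R$ using choice functions, and apply the Connes–Feldman–Weiss theorem [CFW].

Ioana and Shalom [IS] proved analogous results for homogeneous spaces. They avoid [PP], but retain the projective limit measure, its disintegration, topological amenability and [CFW]. Further extensions appear in [Bo] and [JV]. The arguments of [Io] and [IS] are the simplest earlier ones I know.

### What is new

We prove directly that, if $\mathcal R$ is ergodic and not hyperfinite, there are a finite set $F\subset[\mathcal R]$, a constant $C$, and projections $p_1,p_2,\ldots\in A$ with sum $1$ such that
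$$
\operatorname{dist}\big(\xi,\{A\text{-central vectors}\}\big)\le 2C\sum_{\theta\in F}\Big(\|u_\theta\xi-\xi u_\theta\|+\Big\|\xi-\sum_i p_i\xi p_i\Big\|\Big)\tag{2}
$$
for every vector $\xi$ in every Hilbert $N$-bimodule. Rigidity follows at once.

The new ingredient is an explicit map $\Phi:(X^2\setminus\Delta)\times\mathbb R\to\mathcal S$. On each affine piece of $\theta$, it converts $\theta\times\theta$ exactly into $\theta\times\mathrm{id}$, up to a translation of $\mathbb R$. As a result, the proof needs no projective space, limit measure, disintegration, topological amenability or choice functions. It invokes neither [PP] nor [CFW].

Several ideas are borrowed. The spectral measure on $X^2$ and the displacement $y-x$ come from [Io], following Furstenberg and Burger. The construction of $\Phi$ is a concrete form of the classical argument that a discrete subgroup of $G$ acts amenably on $G/P$ when $P$ is amenable [Zi]. Here $G/P=\mathbb R^2\setminus\{0\}$ and $P\cong\mathbb R$, so averaging over an interval suffices.

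### Background

Besides basic measure theory and functional analysis, we use three textbook facts.

- **(a)** $\mathcal R$ is a countable union of graphs of elements of $[\mathcal R]$ (Feldman–Moore; see [KM]).
- **(b)** If $\mathcal R$ is ergodic and $\mu(B)=\mu(B')$, then $\psi B=B'$ up to null sets for some $\psi\in[\mathcal R]$ (see [KM]).
- **(c)** Two commuting projection-valued Borel measures $E_1,E_2$ on $X$ determine a unique projection-valued Borel measure $E$ on $X^2$ with $E(B\times B')=E_1(B)E_2(B')$. This is the joint spectral theorem [BS].

Norms of measures are total variation norms. Call a finite positive Borel measure on a subset of $X^2$ *admissible* if its first marginal is absolutely continuous with respect to $\mu$.

Non-hyperfiniteness enters only through the following form of the known Følner criterion [CFW, Ka, El]. It is a general fact, unrelated to $\mathrm{SL}_2$ or to rigidity. We prove it in full in Section 4.

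**Lemma 1.** *If $\mathcal R$ is ergodic and not hyperfinite, there are a finite set $F\subset[\mathcal R]$ and a constant $C$ such that every admissible measure $\sigma$ on $\mathcal S$ satisfies*
$$
\|\sigma\|\le C\sum_{\theta\in F}\|(\theta\times\mathrm{id})_*\sigma-\sigma\|.
$$

## 2. Transferring the inequality

Let $\mathcal R$ be ergodic and not hyperfinite, and take $F$ and $C$ from Lemma 1. Choose a countable Borel partition $X=\bigsqcup_iX_i$ such that, on each $X_i$, each $\theta\in F$ is given by a single affine map $x\mapsto\gamma x+b$ of $\mathbb R^2$, with $\gamma\in\Gamma$ and $b\in\mathbb Z^2$. Put
$$
D=X^2\setminus\bigcup_i(X_i\times X_i).
$$

**Proposition 2.** *Every admissible measure $\nu$ on $X^2\setminus\Delta$ satisfies*
$$
\|\nu\|\le C\sum_{\theta\in F}\Big(\|(\theta\times\theta)_*\nu-\nu\|+2\nu(D)\Big).
$$

*Proof.* We first construct $\Phi$. For $v=(v_1,v_2)\neq0$ let $v^*=(-v_2,v_1)/|v|^2$. The matrices in $\mathrm{SL}_2(\mathbb R)$ with first column $v$ are exactly
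$$
g(v,t)=\big(\,v\ \big|\ v^*+tv\,\big),\qquad t\in\mathbb R.
$$
For $\gamma\in\Gamma$, the matrix $\gamma g(v,0)$ has first column $\gamma v$. It therefore equals $g(\gamma v,c)$ for a number $c=c(\gamma,v)$, which is continuous in $v$. Adding $t$ times the first column to the second gives
$$
\gamma\, g(v,t)=g(\gamma v,t+c).\tag{3}
$$

For $g\in\mathrm{SL}_2(\mathbb R)$, the coset $\Gamma g$ meets each bounded set of matrices in a finite set. Let $\rho(g)g$ be its element of least norm, with ties broken lexicographically. The map $\rho:\mathrm{SL}_2(\mathbb R)\to\Gamma$ is Borel. Since $\rho(g)g$ depends only on the coset,
$$
\rho(\gamma g)\,\gamma=\rho(g).\tag{4}
$$

For $x\ne y$ in $X$ and $t\in\mathbb R$, define
$$
\boxed{\ \Phi(x,y,t)=\big(x,\ \rho(g(y-x,t))\cdot x\big)\in\mathcal S\ }
$$
where $y-x$ is computed in $\mathbb R^2$.

Let $\theta\in F$ and $(x,y)\notin D\cup\Delta$. Then a single $\gamma\in\Gamma$ satisfies both $\theta x=\gamma\cdot x$ and $\theta y-\theta x=\gamma(y-x)$. By (3) and (4),
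$$
\Phi\big(\theta x,\theta y,t+c_\theta(x,y)\big)=(\theta\times\mathrm{id})\,\Phi(x,y,t)\qquad(t\in\mathbb R),\tag{5}
$$
where $c_\theta(x,y)=c(\gamma,y-x)$.

Now average over $t\in[0,T]$. For a bounded Borel function $f$ on $\mathcal S$, put
$$
f_T(x,y)=\frac1T\int_0^Tf(\Phi(x,y,t))\,dt,
$$
and define a measure $\sigma_T$ on $\mathcal S$ by $\int f\,d\sigma_T=\int f_T\,d\nu$. It has the same first marginal as $\nu$. Thus it is admissible and $\|\sigma_T\|=\|\nu\|$.

Suppose $|f|\le1$. The functions $(f\circ(\theta\times\mathrm{id}))_T$ and $f_T\circ(\theta\times\theta)$ differ by at most $2$ on $D$. By (5), they differ by at most $2\min(1,|c_\theta|/T)$ off $D$. Integrating against $\nu$ and using $|f_T|\le 1$, we get
$$
\|(\theta\times\mathrm{id})_*\sigma_T-\sigma_T\|\le\|(\theta\times\theta)_*\nu-\nu\|+2\nu(D)+2\int_{X^2\setminus(D\cup\Delta)}\min\Big(1,\frac{|c_\theta|}{T}\Big)\,d\nu .
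$$
Apply Lemma 1 to $\sigma_T$ and let $T\to\infty$. The last integral tends to $0$ by dominated convergence. ∎

## 3. Proof of the theorem

Keep the notation of Section 2 and put $p_i=1_{X_i}$. Let $\xi$ be a vector in a Hilbert $N$-bimodule $H$. By (c), there is a projection-valued measure $E$ on $X^2$ with
$$
E(B\times B')\eta=1_B\,\eta\,1_{B'}\qquad(\eta\in H).
$$
The vector $E(\Delta)\xi$ is $A$-central, because $(B\times X)\cap\Delta=(X\times B)\cap\Delta$ for every Borel set $B$. So it suffices to bound the norm of $\zeta=\xi-E(\Delta)\xi$.

Put $\nu(Z)=\|E(Z)\zeta\|^2$. This is a measure on $X^2\setminus\Delta$ of mass $\|\zeta\|^2$. It is admissible because $1_B=0$ in $A$ when $B$ is null.

The unitary $\pi_\theta\eta=u_\theta\eta u_\theta^*$ satisfies $\pi_\theta E(Z)\pi_\theta^*=E((\theta\times\theta)Z)$ for rectangles $Z$, and hence for all Borel sets $Z$. Therefore $\pi_\theta$ commutes with $E(\Delta)$, and $(\theta\times\theta)_*\nu=\|E(\,\cdot\,)\pi_\theta\zeta\|^2$. Since $\int f\,dE$ is a contraction when $|f|\le1$, it follows that
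$$
\|(\theta\times\theta)_*\nu-\nu\|\le2\|\zeta\|\,\|\pi_\theta\zeta-\zeta\|\le2\|\zeta\|\,\|u_\theta\xi-\xi u_\theta\|.
$$
As $D\cap\Delta=\emptyset$, we also have $E(D)\zeta=E(D)\xi=\xi-\sum_ip_i\xi p_i$. Hence
$$
\nu(D)\le\|\zeta\|\,\Big\|\xi-\sum_ip_i\xi p_i\Big\|.
$$
Insert these two bounds into Proposition 2 and divide by $\|\zeta\|$, the case $\zeta=0$ being trivial. This proves (2).

To deduce rigidity, let $\Omega=\{u_\theta:\theta\in F\}\cup\{p_1,\dots,p_k\}$. If $\xi$ satisfies (1), then
$$
\Big\|\xi-\sum_ip_i\xi p_i\Big\|^2=\sum_i\|p_i\xi(1-p_i)\|^2\le\sum_{i\le k}\|p_i\xi-\xi p_i\|^2+\sum_{i>k}\|p_i\xi\|^2\le k\delta^2+\delta+\sum_{i>k}\mu(X_i).
$$
Given $\varepsilon>0$, choose first $k$ large and then $\delta$ small. The right side of (2) is then less than $\varepsilon$ for every such $\xi$. So $\mathcal R$ is rigid. ∎

## 4. Proof of Lemma 1

We use the usual greedy argument, as presented in [CGMT, Section 1]: remove sets with small boundary for as long as possible.

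**Exhaustion.** By (a), there are finite symmetric sets $\mathrm{id}\in F_1\subset F_2\subset\cdots\subset[\mathcal R]$ whose graphs cover $\mathcal R$. For a given $n$, join each $x\in X$ by an edge to $\theta x$ for all $\theta\in F_n$.

Consider families of pairwise disjoint, pairwise non-adjacent, non-null Borel sets, each inducing a graph with finite components, whose union $U$ satisfies
$$
\mu(F_nU)\le(1+2^{-n})\mu(U).
$$
Families of disjoint non-null sets are countable, and the inequality passes to increasing unions. Zorn's lemma therefore gives a maximal such family, possibly empty. Let $U_n$ be its union.

Suppose that $F_nU_n$ is conull for every $n$. Then $\mu(U_n)\ge1-2^{-n}$, so the sets $U_k'=\bigcap_{n\ge k}U_n$ increase to a conull set. The $F_k$-edges with both ends in $U'_k$ generate an equivalence relation with finite classes. These relations increase to $\mathcal R$ on that conull set, contradicting non-hyperfiniteness.

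We may therefore fix $n$ such that $B=X\setminus F_nU_n$ is non-null. Put $\alpha=2^{-n}$.

**Expansion in $B$.** We claim that, for almost every $z$, every finite set $W\subset(\Gamma\cdot z)\cap B$ satisfies
$$
|F_nW\cap B|\ge(1+\alpha)|W|.\tag{6}
$$
Suppose not. Since $\Gamma$ is countable and acts essentially freely, there are finite sets $K\subset L\subset\Gamma$ with $|L|<(1+\alpha)|K|$, and a non-null Borel set $Y$, such that
$$
K\cdot z\subset B,\qquad F_n(K\cdot z)\cap B=L\cdot z\qquad(z\in Y).
$$
By freeness, we can shrink $Y$, keeping it non-null, so that the sets $\gamma\cdot Y$ for $\gamma\in L$ are disjoint.

The set $V=K\cdot Y$ lies in $B$, so it is disjoint from and non-adjacent to $U_n$. Each of its components lies in a single set $K\cdot z$. Moreover,
$$
\mu\big(F_n(U_n\cup V)\big)=\mu(F_nU_n)+|L|\,\mu(Y)\le(1+\alpha)\,\mu(U_n\cup V).
$$
Adding $V$ to the family contradicts maximality. This proves (6).

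**Expansion everywhere.** For almost every $z$ and any finite $W\subset\Gamma\cdot z$, applying (6) to $W\cap B$ gives
$$
\alpha\,|W\cap B|\le|F_nW\setminus W|\le\sum_{\theta\in F_n}|\theta W\,\triangle\, W|.
$$
By (b), there are $\psi_1,\dots,\psi_r\in[\mathcal R]$ such that $\bigcup_j\psi_j^{-1}B$ is conull, and hence contains almost every orbit. Set $F=\bigcup_j\psi_j^{-1}F_n\psi_j$ and $C=r/\alpha$. Applying the last inequality to each $\psi_jW$, we obtain, for almost every $z$ and all finite $W\subset\Gamma\cdot z$,
$$
|W|\le\sum_j|\psi_jW\cap B|\le C\sum_{\theta\in F}|\theta W\,\triangle\, W|.\tag{7}
$$

**From sets to measures.** Define a measure on $\mathcal S$ by $m(Z)=\int|\{x:(x,z)\in Z\}|\,d\mu(z)$. It is invariant under each $\theta\times\mathrm{id}$. If $m(Z)=0$, then the second coordinates of $Z$ lie in a null set, and the first coordinates lie in its $\Gamma$-saturation, which is also null.

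An admissible measure $\sigma$ therefore has a density $h$ with respect to $m$. The measure $(\theta\times\mathrm{id})_*\sigma$ has density $h(\theta^{-1}x,z)$. For almost every $z$, the sets $W_s=\{x:h(x,z)>s\}$ are finite for all $s>0$, and
$$
\int_0^\infty|W_s|\,ds=\sum_xh(x,z),\qquad\int_0^\infty|\theta W_s\,\triangle\, W_s|\,ds=\sum_x|h(\theta^{-1}x,z)-h(x,z)|.
$$
Apply (7) to $W_s$ and integrate over $s$ and $z$. ∎

## 5. Strong rigidity

The proof of the theorem is complete. Ioana's Theorem 3.1 adds a supplementary assertion, which he calls *strong rigidity*. It also follows from Proposition 2.

**Corollary 3.** *If $\mathcal R\subset\mathcal S$ is ergodic and not hyperfinite, there is no sequence of Borel probability measures $\nu_n$ on $X^2\setminus\Delta$ such that*

1. *$\int f_1(x)f_2(y)\,d\nu_n\to\int f_1f_2\,d\mu$ for all bounded Borel functions $f_1,f_2$ on $X$, and*
2. *$\int f\circ(\theta\times\theta)\,d\nu_n-\int f\,d\nu_n\to0$ for all bounded Borel functions $f$ on $X^2$ and all $\theta\in[\mathcal R]$.*

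*Proof.* Suppose such a sequence exists. Condition 1 gives $\nu_n(X_i\times X_i)\to\mu(X_i)$ for each $i$, so $\nu_n(D)\to0$.

Let $Z$ be a $\mu$-null Borel set carrying the singular parts of the first marginals of all the $\nu_n$. Condition 1 also gives $\nu_n(Z\times X)\to0$. After deleting this mass, the $\nu_n$ are admissible, $\|\nu_n\|\to1$, and condition 2 still holds.

Choose a finite measure $\lambda$ with respect to which all the $\nu_n$ and $(\theta\times\theta)_*\nu_n$, for $\theta\in F$, are absolutely continuous. By condition 2, the tuples $((\theta\times\theta)_*\nu_n-\nu_n)_{\theta\in F}$ tend weakly to $0$ in $L^1(\lambda)^F$.

Convex sets have the same weak and norm closures. So there are convex combinations $\nu_n'$ of $\nu_n,\nu_{n+1},\dots$ with $\|(\theta\times\theta)_*\nu'_n-\nu'_n\|\to0$ for all $\theta\in F$. Since $\nu_n'(D)\to0$ and $\|\nu_n'\|\to1$, this contradicts Proposition 2. ∎
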